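\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}_h}
\newcommand{\Lp}{\mathcal{L}_p^{\ell}}

\numberwithin{equation}{section}

\begin{document}

\title{First order covariance inequalities via a single square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted covariance inequality of Ernst,
Reinert and Swan for continuous and discrete univariate targets. The gap in
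the underlying weighted Poincar\'e inequality is written as the integral of
one explicit square. This identity is checked by expanding the square and
taking expectations. It yields the inequality, the square integrability of
the test functions and the cases of equality, and it needs no covariance
kernel, independent copy or boundary condition. The argument refines that of
Chen and Klaassen, whose two successive estimates it replaces by one
equality.
\end{abstract}

\section{Introduction}

Bounds on the variance of $f(X)$ in terms of the derivative of $f$ are a
standard tool in the study of spectral gaps, concentration and statistical
efficiency. The model result is Chernoff's inequality \cite{Chernoff}: if
$N\sim\mathcal N(0,1)$ and $f$ is absolutely continuous, then
\begin{equation}\label{eq:chernoff}
  \Var[f(N)]\le \E[f'(N)^2].
\end{equation}
Weighted versions for other targets, discrete ones included, were obtained by
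Cacoullos \cite{Cacoullos} and Klaassen \cite{Klaassen}. Ernst, Reinert and
Swan expressed the weights through the inverse Stein operator $\Lp$ of the
target. Their main result \cite[Theorem 3.5]{ERS} states that, for $X\sim p$,
a decreasing $h\in L^1(p)$, and $f,g$ subject to certain integrability and
boundary conditions,
\begin{equation}\label{eq:main}
  |\Cov[f(X),g(X)]|\le
  \sqrt{\E\left[(\Delta^{-\ell}f(X))^2
      \frac{-\Lp h(X)}{\Delta^{-\ell}h(X)}\right]}
  \sqrt{\E\left[(\Delta^{-\ell}g(X))^2
      \frac{-\Lp h(X)}{\Delta^{-\ell}h(X)}\right]},
\end{equation}
and it identifies the affine functions of $h$ as the cases of equality. Here
$\Delta^{-\ell}$ is a derivative or a finite difference; the notation is
recalled in Section~\ref{sec:weights}.

We know of four routes to \eqref{eq:main} or to its diagonal case $f=g$.
The first, taken in \cite{ERS} and, for the Stein kernel, in \cite{Saumard},
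represents both the covariance and $\Lp$ through Hoeffding's positive kernel
and applies the Cauchy--Schwarz inequality on a product space; see also
\cite{GS}. The second writes the variance with two independent copies of $X$
and applies the Cauchy--Schwarz inequality, or Lagrange's identity, on the
interval between them \cite{CP,MFChen,ERS2}. It gives an exact remainder,
which in \cite{ERS2} is an expectation over four copies of $X$. The third
\cite{HJR} treats regular densities and relies on the fact that a monotone
eigenfunction belongs to the spectral gap.

The fourth route is the shortest. It goes back to Chen \cite{Chen} and
Klaassen \cite{Klaassen}, and it is put in the language of Stein's method in
\cite{LS} and \cite[Section 1]{DGLS}. In the Gaussian case it reads
\begin{equation}\label{eq:chen}
  \Var[f(N)]\le \E\big[(f(N)-f(0))^2\big]
  \le \E\Big[N\int_0^N f'(t)^2\dd t\Big]=\E[f'(N)^2].
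\end{equation}
Our observation is that the two losses in \eqref{eq:chen} add up to a single
square, so that neither estimate has to be made. If $\E[f(N)]=0$ and $U$ is
uniform on $[0,1]$ and independent of $N$, then
\begin{equation}\label{eq:gauss}
  \Var[f(N)]+\E\big[(Nf'(UN)-f(N))^2\big]=\E[f'(N)^2].
\end{equation}

The proof of \eqref{eq:main} given here has two parts.
\begin{itemize}
\item \emph{One formula for the weights.} After linear interpolation, the
  three choices of $\ell$ lead to the same integral, which Tonelli's theorem
  rewrites as an expectation (Lemma~\ref{lem:energy}). We claim no novelty
  for this part. Integrating from the point where $h$ equals its mean is the
  idea of Chen and Klaassen, and spreading a discrete law over the gaps of
  its support is familiar from the zero bias transformation \cite{GR}.
\item \emph{One square.} The general form of \eqref{eq:gauss} is
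  Proposition~\ref{prop:square}. To our knowledge the remainder has not been
  written in this way before. The inequality holds because a square is
  nonnegative, and the cases of equality are those in which it vanishes.
\end{itemize}
Compared with the first three routes, this removes the kernel, the second
copy and the spectral theory. Compared with the fourth, the saving is modest,
and Section~\ref{sec:comparison} says exactly what it is.

Section~\ref{sec:weights} sets up the weights. Section~\ref{sec:cov} proves
the identity and the theorem. Section~\ref{sec:remainder} gives examples and
the comparison. No result from the papers cited above is used in the proofs.

\section{Stein weights}\label{sec:weights}

We work in the setting of \cite{ERS}. Let $\ell\in\{-1,0,1\}$, let $X\sim p$,
and let $-\infty\le a<b\le\infty$.

\medskip
\noindent\textbf{Assumption A.} In the \emph{continuous case} $\ell=0$, $p$
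is a Lebesgue density which is positive on $\mathcal S(p)=(a,b)$ and gives
this interval full mass. In the \emph{discrete case} $\ell=\pm1$, the end
points are integers or infinite, and $p$ is a probability mass function with
support $\mathcal S(p)=[a,b]\cap\Z$.
\medskip

Set $\Delta^0f=f'$ and $\Delta^{\ell}f(x)=(f(x+\ell)-f(x))/\ell$ for
$\ell=\pm1$. The class $\mathrm{dom}(\Delta^{\ell})$ consists of the locally
absolutely continuous functions on $(a,b)$ in the continuous case, and of all
functions on $\Z$ in the discrete case. For $f\in L^1(p)$ we write
$\bar f=f-\E[f(X)]$.

\subsection{The inverse Stein operator and the energy}

Throughout, $h\in L^1(p)\cap\mathrm{dom}(\Delta^{-\ell})$ is fixed and
decreasing. Since \eqref{eq:main} divides by $\Delta^{-\ell}h$, we take this
to mean that $h'<0$ almost everywhere in the continuous case, and that $h$ is
strictly decreasing on $\mathcal S(p)$ in the discrete case.
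Remark~\ref{rmk:flat} covers vanishing derivatives.

\begin{defn}[Inverse Stein operator \cite{ERS}, and energy]
Let $a_\ell=\I[\ell=1]$. For $x\in\mathcal S(p)$ and
$f\in\mathrm{dom}(\Delta^{-\ell})$, put
\[
  \Lp h(x)=\frac{\E\big[\bar h(X)\,\I[X\le x-a_\ell]\big]}{p(x)},
  \qquad
  \En(f)=\E\left[(\Delta^{-\ell}f(X))^2
      \frac{-\Lp h(X)}{\Delta^{-\ell}h(X)}\right].
\]
\end{defn}

In the discrete case $\Lp h$ vanishes at an end point where $\Delta^{-\ell}$
would leave the support, and that term of $\En(f)$ is read as $0$.

\subsection{A representation of the energy}

In the continuous case let $I=(a,b)$. In the discrete case let
$I=[a,b]\cap\R$, and extend $h$ and all test functions from $\mathcal S(p)$
to $I$ by linear interpolation; the law of $X$ is unchanged. In both cases
\[
  H=\E[h(X)]-h
\]
is locally absolutely continuous on $I$, with $H'>0$ almost everywhere and
$\E[H(X)]=0$. It therefore has a unique zero $\zeta\in(a,b)$, which need not
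be an integer. Define
\begin{equation}\label{eq:w}
  w(t)=\E\big[H(X)\,\I[X>t]\big]=\E\big[-H(X)\,\I[X\le t]\big].
\end{equation}
The first expression for $t\ge\zeta$ and the second for $t<\zeta$ show that
$w>0$ on $(a,b)$. Integrals $\int_\zeta^x$ are oriented, so that
$H(x)\int_\zeta^x\psi\ge0$ whenever $\psi\ge0$.

\begin{lma}[Representation formula]\label{lem:energy}
For every $f\in\mathrm{dom}(\Delta^{-\ell})$,
\begin{equation}\label{eq:energy}
  \En(f)=\int_I w(t)\,\frac{f'(t)^2}{H'(t)}\dd t
  =\E\left[H(X)\int_\zeta^X\frac{f'(t)^2}{H'(t)}\dd t\right]\in[0,\infty].
\end{equation}
\end{lma}

\begin{proof}
By definition $p(x)\Lp h(x)=w(x-a_\ell)$, which gives the first equality when
$\ell=0$. When $\ell=\pm1$, the functions $w$, $f'$ and $H'$ are constant
between consecutive integers, so the term of $\En(f)$ indexed by $x$ is the
integral of $wf'^2/H'$ over $(x-a_\ell,x-a_\ell+1)\cap I$. Summing over $x$
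gives the first equality again.

For measurable $\psi\ge0$, Tonelli's theorem and \eqref{eq:w} give
\begin{equation}\label{eq:tonelli}
\begin{split}
  \E\Big[H(X)\int_\zeta^X\psi\Big]
  &=\int_\zeta^b\psi(t)\,\E\big[H(X)\I[X>t]\big]\dd t
   +\int_a^\zeta\psi(t)\,\E\big[-H(X)\I[X\le t]\big]\dd t\\
  &=\int_I w\psi .
\end{split}
\end{equation}
Take $\psi=f'^2/H'$.
\end{proof}

\section{A variance identity and the covariance inequality}\label{sec:cov}

The square compares the slope $f'/H'$ at a point between $\zeta$ and $x$ with
the ratio $\bar f/H$ at $x$. For
$f\in L^1(p)\cap\mathrm{dom}(\Delta^{-\ell})$, set
$R_f(\zeta)=\bar f(\zeta)^2$ and
\begin{equation}\label{eq:R}
  R_f(x)=H(x)\int_\zeta^x
  \left(\frac{f'(t)}{H'(t)}-\frac{\bar f(x)}{H(x)}\right)^2H'(t)\dd t\ \ge0
  \qquad(x\in I,\ x\ne\zeta).
\end{equation}

\begin{prop}[Variance identity]\label{prop:square}
For every $f\in L^1(p)\cap\mathrm{dom}(\Delta^{-\ell})$ we have, in
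$[0,\infty]$,
\begin{equation}\label{eq:identity}
  \Var[f(X)]+\E[R_f(X)]=\En(f).
\end{equation}
Moreover, $\E[R_f(X)]=0$ if and only if $f$ is an affine function of $h$ on
$\mathcal S(p)$.
\end{prop}

\begin{proof}
Expand the square in \eqref{eq:R}. Since
$\int_\zeta^xf'=\bar f(x)-\bar f(\zeta)$ and $\int_\zeta^xH'=H(x)$, we obtain
\begin{equation}\label{eq:expand}
  \bar f(x)^2+R_f(x)
  =H(x)\int_\zeta^x\frac{f'(t)^2}{H'(t)}\dd t+2\bar f(\zeta)\bar f(x),
\end{equation}
and this also holds at $x=\zeta$. Now take expectations. The last term is
integrable with mean zero and the other three are nonnegative, so
\eqref{eq:energy} gives \eqref{eq:identity}.

If $f$ is affine in $h$, then $\bar f=\alpha H$ for some $\alpha$, and
$R_f=0$. Conversely, suppose that $R_f(X)=0$ almost surely. If $x\neq\zeta$
and $R_f(x)=0$, then $f'/H'=\bar f(x)/H(x)$ almost everywhere between $\zeta$
and $x$. Two such intervals on the same side of $\zeta$ overlap, so the ratio
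$\bar f(x)/H(x)$ depends only on the side. Also, $R_f(\zeta)=0$ means
$\bar f(\zeta)=0$. Hence there are constants $\alpha_\pm$ with
\[
  \bar f(X)=\alpha_+H(X)^+-\alpha_-H(X)^-\quad\text{almost surely}.
\]
Since $\E[\bar f(X)]=0$ and $\E[H(X)^+]=\E[H(X)^-]>0$, we get
$\alpha_+=\alpha_-$. Thus $\bar f=\alpha_+H$ almost surely, and therefore
everywhere on $\mathcal S(p)$, by continuity when $\ell=0$.
\end{proof}

\begin{thm}[Ernst--Reinert--Swan inequality]\label{thm:main}
Let $f,g\in L^1(p)\cap\mathrm{dom}(\Delta^{-\ell})$ have finite energies.
Then $f,g\in L^2(p)$ and \eqref{eq:main} holds, that is,
\[
  |\Cov[f(X),g(X)]|\le\sqrt{\En(f)}\sqrt{\En(g)}.
\]
Equality holds if and only if, on $\mathcal S(p)$, both $f$ and $g$ are
affine functions of $h$ or one of them is constant.
\end{thm}

\begin{proof}
By \eqref{eq:identity} both variances are finite, and
\[
  \Cov[f(X),g(X)]^2\le\Var[f(X)]\,\Var[g(X)]\le\En(f)\,\En(g).
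\]
If $f$ or $g$ is constant, all three terms vanish. Otherwise both variances
are positive, and by Proposition~\ref{prop:square} the second inequality is
an equality exactly when $f$ and $g$ are affine in $h$. In that case $\bar f$
and $\bar g$ are proportional, so the first is an equality too.
\end{proof}

\begin{rmk}[About the statement]
The boundary conditions of \cite{ERS} are not needed, and assuming finite
energies loses nothing. Indeed, suppose that one energy is infinite. If the
other is positive, the bound is trivial. If the other is zero, the
corresponding function is constant by \eqref{eq:identity}, and the covariance
is zero. The identity also gives $\En(h)=\Var[h(X)]$, so nonconstant affine
functions of $h$ have finite energy exactly when $h\in L^2(p)$.

The alternative that one function is constant does not appear in
\cite[Theorem 3.5]{ERS}. It has to be included, because both sides then
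vanish whatever the other function is.
\end{rmk}

\begin{rmk}[Vanishing derivatives]\label{rmk:flat}
The theorem remains true if $h\in L^1(p)\cap\mathrm{dom}(\Delta^{-\ell})$ is
only nonincreasing and nonconstant on $\mathcal S(p)$, provided that
$f'^2/H'$ is read with $0/0=0$ and $c/0=\infty$ for $c>0$. Let $\zeta$ be any
zero of $H$. We still have $w>0$ on $(a,b)$, so finite energy forces $f'=0$
almost everywhere on $\{H'=0\}$. Define $R_f(x)$ by \eqref{eq:R} when
$H(x)\ne0$, and as $\bar f(x)^2$ when $H(x)=0$. In the latter case
$f(x)=f(\zeta)$, so \eqref{eq:expand} holds for all $x$. The proof then goes
through, with ``almost everywhere'' in the equality argument referring to the
measure $H'(t)\dd t$.
\end{rmk}

For completeness we add the usual Cram\'er--Rao argument, which gives the
two-sided bound of \cite[Corollary 3.7]{ERS}.

\begin{cor}[Klaassen bounds]
Let $h\in L^2(p)$, and let $g\in L^2(p)\cap\mathrm{dom}(\Delta^{-\ell})$
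satisfy $(\Lp h)\,\Delta^{-\ell}g\in L^1(p)$. Then
\[
  \frac{\E\big[\Lp h(X)\,\Delta^{-\ell}g(X)\big]^2}{\Var[h(X)]}
  \le\Var[g(X)]\le\En(g).
\]
\end{cor}

\begin{proof}
The upper bound follows from \eqref{eq:identity}. As in
Lemma~\ref{lem:energy}, the expectation in the numerator equals the
absolutely convergent integral $\int_Iwg'$. Applying \eqref{eq:tonelli} to
the positive and negative parts of $g'$ gives
\[
  \int_Iwg'=\E\big[H(X)(g(X)-g(\zeta))\big]=-\Cov[h(X),g(X)].
\]
The square of this covariance is at most $\Var[h(X)]\Var[g(X)]$.
\end{proof}

\section{About the remainder}\label{sec:remainder}

\subsection{Stein kernel and score function}

\begin{exm}[Cacoullos' bound]
Suppose that $X$ has finite mean $m$, and take $h=-\mathrm{Id}$. Then
$\zeta=m$, and the weight is the Stein kernel
$\tau_p^\ell=-\Lp(\mathrm{Id})$. Let $U$ be uniform on $[0,1]$ and
independent of $X$, and put $T=m+U(X-m)$. Identity \eqref{eq:identity}
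becomes
\[
  \Var[f(X)]+\E\Big[\big((X-m)f'(T)-\bar f(X)\big)^2\Big]
  =\E\big[\tau_p^\ell(X)(\Delta^{-\ell}f(X))^2\big],
\]
where $(X-m)f'(T)$ is read as $0$ on $\{X=m\}$. In the discrete case
$f'(T)=f(\lfloor T\rfloor+1)-f(\lfloor T\rfloor)$. For the standard normal
law $\tau_p^0=1$, and we recover \eqref{eq:gauss}.
\end{exm}

\begin{exm}[Brascamp--Lieb inequality]
Let $p=e^{-V}$ on $\R$, with $V\in C^2$ and $V''>0$, and take $h=-V'$. Since
$p$ is unimodal and tends to $0$ at $\pm\infty$, the function $h$ is in
$L^1(p)$ and has mean zero. Thus $H=V'$, $w=p$, and $\zeta$ is the mode of
$p$. It follows that $\En(f)=\E[f'(X)^2/V''(X)]$, so $\E[R_f(X)]$ is the
exact remainder in the one-dimensional inequality of \cite{BL}.
\end{exm}

\subsection{Connection with the argument of Chen and Klaassen}
\label{sec:comparison}

Rearranging \eqref{eq:expand} gives
\[
  R_f(x)=\bar f(\zeta)^2+
  \left\{H(x)\int_\zeta^x\frac{f'(t)^2}{H'(t)}\dd t
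  -\big(f(x)-f(\zeta)\big)^2\right\}.
\]
The first term is what the argument \eqref{eq:chen} loses by centring at
$f(\zeta)$ instead of at the mean. The term in braces is what it loses in the
Cauchy--Schwarz inequality between $\zeta$ and $x$. The two proofs thus share
the base point and the change in the order of integration, and ours is a
streamlining of that method rather than an independent one.

For the variance inequality alone, with smooth $h$, both arguments take a few
lines, and we claim no appreciable gain in length. The simplification is that
the two estimates, each with its own condition for equality, are replaced by
the single algebraic identity \eqref{eq:expand}. Taking its expectation gives
the bound, the exact remainder and one condition for equality, for all three
values of $\ell$ at once.

\end{document}
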